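\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\newcommand{\QED}{\mbox{}\hfill\rule{5.6pt}{6pt}\medskip\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title{Quadratic reversible reaction-diffusion systems can blow up under arbitrarily weak anisotropy, in any space dimension $N\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

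\begin{document}
\maketitle

\begin{abstract}
Quadratic reaction-diffusion systems that conserve mass and dissipate entropy are known to have global smooth solutions when the diffusion is isotropic. We prove that this theory fails without isotropy. Let $N\geq3$, and let $D$ be any constant positive definite matrix which is not scalar. We construct a finite network of reversible mass-action reactions $A_i+A_j\rightleftharpoons A_k+A_l$, in which one species has the diffusion matrix $D$ and all the others diffuse isotropically, together with smooth compactly supported data whose solution blows up in finite time. In the opposite direction, we prove global regularity when each species enters a conservation law whose diffusion matrices lie on a straight line. This covers the 4-species system with arbitrary smooth diffusion matrices, in every dimension. The blow-up rests on a realization principle: a strict self-similar solution of the linear inequality for the total mass can be turned into a solution of a reversible network.
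\end{abstract}

\vspace*{.3cm}
{\small
\noindent{\bf Keywords.} Reaction-diffusion systems. Anisotropic diffusion. Self-similar blow-up. Global regularity.\\[.3cm]
\noindent{\bf Math.~Subject Classification.} 35K57, 35B44, 35K45, 35B65.
}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{sys}
\begin{array}{l}
\partial_t a_i-\nabla\cdot(D_i\nabla a_i)=Q_i(a),\qquad i\in\{1,\dots,p\},\ t>0,\ x\in\R^N,\\[.2cm]
a\big|_{t=0}=a^0,
\end{array}
\end{equation}
for the concentrations $a_i\geq0$ of $p$ chemical species $A_1,\dots,A_p$. The diffusion matrices are symmetric and satisfy
\begin{equation}\label{ell}
\delta_\star\II\leq D_i\leq\delta^\star\II,\qquad 0<\delta_\star\leq\delta^\star<\infty .
\end{equation}
The reaction terms we have in mind come from a finite list of reversible reactions $A_i+A_j\rightleftharpoons A_k+A_l$. Each of them involves four distinct species and has the same rate constant $\kappa_r>0$ in both directions. With $(e_i)$ the canonical basis of $\R^p$, the law of mass action gives
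\begin{equation}\label{net}
Q(a)=\sum_r\kappa_r\,(a_{i_r}a_{j_r}-a_{k_r}a_{l_r})\,(e_{k_r}+e_{l_r}-e_{i_r}-e_{j_r}).
\end{equation}
We call \eqref{net} a \emph{binary network}. A single reaction yields the 4-species system
\begin{equation}\label{four}
Q_i(a)=(-1)^{i+1}(a_2a_4-a_1a_3),\qquad i\in\{1,2,3,4\}.
\end{equation}
Every binary network has the following properties on $[0,\infty)^p$, with $q=2$:
\begin{enumerate}
\item[h1)] $Q$ is smooth and $|Q(a)|\leq\mathscr Q\,(1+|a|^q)$ for some $\mathscr Q>0$,
\item[h2)] $Q_i(a)\geq0$ whenever $a_i=0$,
\item[h3)] $\sum_iQ_i(a)=0$,
\item[h4)] $\sum_iQ_i(a)\ln(a_i)\leq0$ whenever all the $a_i$ are positive.
\end{enumerate}
Properties h2)--h4) express positivity, conservation of mass and dissipation of entropy, and they do so whatever the matrices $D_i$ are. A central question of the subject, see the survey \cite{Pie}, is whether this structure prevents blow-up.

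For scalar constant diffusions, $D_i=d_i\II$, the quadratic case is understood. Weak solutions were constructed in \cite{DFPV}. Bounded solutions were obtained for $N\leq2$ in \cite{GoVa}, for subquadratic growth in \cite{CaVa}, and for nearly equal $d_i$ in \cite{CDF}. Caputo, Goudon and Vasseur \cite{CGV} proved global regularity in every dimension, for $q\leq2+\nu_0$ with a small $\nu_0>0$. The quadratic case also follows from earlier work of Kanel \cite{Kan}. Souplet \cite{Sou} and Fellner, Morgan and Tang \cite{FMT} weakened the structural assumptions and treated bounded domains, and further proofs are given in \cite{BDD}. On the negative side, Pierre and Schmitt \cite{PiSc1,PiSc2} found mass-dissipating systems that blow up. In view of the results just quoted, their nonlinearities are necessarily superquadratic.

The model is formulated in \cite{CGV} with diffusion matrices, as is natural in porous, fibrous or crystalline media, but the analysis there is restricted to the scalar case. Much less is known for matrices. They are allowed in the low-dimensional theory of \cite{GoVa} and in the theory of renormalized solutions \cite{Fis}. They are also allowed in \cite{FMTY}, under a condition on intermediate sums of the $Q_i$ with growth exponent below $1+2/N$. These results do not give classical solutions for \eqref{four}, or for general binary networks, when $N\geq3$. To see where isotropy is used, we recall two features of the argument of \cite{CGV}.
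\begin{itemize}
\item A quadratic system is invariant under $a\mapsto\rho^2a(\rho^2t,\rho x)$. For $N\geq3$, the bounds on mass and entropy deteriorate as $\rho\to0$, so they cannot exclude concentrations of size $\rho^{-2}$ on balls of radius $\rho$.
\item The total mass $M=\sum_ia_i$ satisfies $\partial_tM=\Delta(dM)$, with a scalar coefficient $d$ bounded above and below. Hence $\Delta^{-1}M$ solves a scalar parabolic equation and is H\"older continuous, which does exclude such concentrations.
\end{itemize}
With matrices, the second argument is no longer available. Our main result shows that the conclusion itself is false.

\begin{theo}\label{T:blow}
Let $N\geq3$, and let $D$ be a constant symmetric positive definite matrix which is not a multiple of $\II$. There exists $\epsilon_0>0$ such that, for each $\epsilon\in(0,\epsilon_0]$, one can find a binary network and non negative data $a^0\in C_c^\infty(\R^N;\R^p)$ for which the solution of \eqref{sys} with
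\[
D_1=D,\qquad D_2=\epsilon\,\II,\qquad D_3=\dots=D_p=\II
\]
is smooth and bounded on $[0,T]\times\R^N$ for every $T<1$, and blows up at $t=1$. More precisely,
\begin{equation}\label{conv}
\lim_{t\to1}\ \sup_{y\in\R^N}\big|(1-t)\,a(t,\sqrt{1-t}\,y)-F(y)\big|=0,
\end{equation}
where $F$ is smooth and $c\leq(1+|y|^2)F_i(y)\leq C$ for some constants $c,C>0$.
\end{theo}

Only one species is anisotropic, and its matrix can be as close to $\II$ as we wish. We are not aware of a previous example of blow-up for \eqref{sys} with constant coefficients under h1)--h3) and $q=2$.

Our second result identifies a geometric condition under which regularity survives. It involves the following assumption.
\begin{enumerate}
\item[h5)] For each $i$ there is $\mu\in[0,\infty)^p$ with $\mu_i>0$, such that $\sum_j\mu_jQ_j\leq0$ on $[0,\infty)^p$ and, for every $x$, the matrices $\{D_j(x),\ \mu_j>0\}$ lie on a straight line in the space of symmetric matrices.
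\end{enumerate}
The line need not pass through the origin, and it may depend on $i$ and on $x$.

\begin{theo}\label{T:reg}
Let $N\geq1$. Let the matrices $D_i(x)$ be smooth, with bounded derivatives, and satisfy \eqref{ell}. There exists $\nu_0>0$, depending only on $N$, $\delta_\star$ and $\delta^\star$, with the following property. If h1), h2) and h5) hold with $q\leq2+\nu_0$, then for all non negative, bounded and continuous data the solution of \eqref{sys} is global, bounded on $[0,T]\times\R^N$ for every $T<\infty$, and smooth for $t>0$.

In particular, this conclusion holds for the 4-species system \eqref{four} with any four such matrices.
\end{theo}

The last assertion holds because $Q_1+Q_2=Q_3+Q_4=0$ in \eqref{four}, and two points always lie on a line. Under h3), Theorem~\ref{T:reg} applies to scalar diffusions, so we recover the global regularity of \cite{CGV}. It also applies to $D_i=d_i\II+D(x)$, that is, to molecular diffusion plus a common dispersion tensor. Together, the two theorems show that proportionality of the matrices is the exact condition for regularity when the sizes of the diffusivities are unrestricted.

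\begin{coro}\label{C:cone}
Let $N\geq3$. Let $\mathscr C$ be a non empty set of constant symmetric positive definite matrices, stable under multiplication by positive numbers. The following are equivalent:
\begin{enumerate}[label=\roman*)]
\item every system \eqref{sys} with $D_i\in\mathscr C$ which satisfies h1)--h4) with $q=2$ has a global smooth solution for all non negative data in $C_c^\infty$;
\item the elements of $\mathscr C$ are proportional to each other.
\end{enumerate}
\end{coro}

Indeed, ii) implies i) by Theorem~\ref{T:reg}. If ii) fails, a linear change of the variable $x$ turns two elements of $\mathscr C$ into $\II$ and a non scalar matrix, and Theorem~\ref{T:blow} applies.

Theorem~\ref{T:blow} is sharp in several other respects. It fails for $N\leq2$ by \cite{GoVa}, and for $\epsilon=1$ by Theorem~\ref{T:reg}. By the same theorem, no example exists with fewer than three distinct matrices, with a single reaction, or with subquadratic growth and scalar diffusions. On the other hand, our network depends on $D$ and $\epsilon$, it has many species, and its rate constants are not explicit. We make no claim about the stability of the singularity.

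As in \cite{PiSc1}, we first solve the linear inequality satisfied by the total mass, and only then look for a nonlinearity. The solution of the linear problem exploits the dependence on the direction of $x$, in the spirit of the examples of Gilbarg and Serrin \cite{GiSe}. The main difficulty is that the nonlinearity must have the rigid form \eqref{net}. The idea of programming a quadratic interaction to produce blow-up is due to Tao \cite{Tao}, in the context of an averaged Navier--Stokes equation. The emulation of prescribed kinetics by fast intermediates and waste products is familiar in molecular computing \cite{SSW}. Here there is no external fuel and every step is reversible, so the emulation has to be powered by the concentrating solution itself.

Section~\ref{S:steps} reduces Theorem~\ref{T:blow} to three propositions. Section~\ref{S:mass} solves the linear problem, Section~\ref{S:net} builds the network, and Section~\ref{S:end} completes the construction of the profile $F$. Section~\ref{S:reg}, which can be read independently, proves Theorem~\ref{T:reg}. Two proofs of a more standard nature are given in the appendices.

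\section{Main steps of the proof}\label{S:steps}

\subsection{Local existence and self-similar variables}

We use the standard local theory for smooth $Q$ satisfying h2), see for instance \cite{Pie}. Non negative, bounded and continuous data give a unique maximal solution which is bounded on $[0,T]\times\R^N$ for all $T<T_{\max}$. This solution is non negative, smooth for $t>0$, and satisfies Duhamel's formula. If $T_{\max}<\infty$, then $\|a(t)\|_{L^\infty}$ is unbounded as $t\to T_{\max}$.

Except in Section~\ref{S:reg}, the matrices are constant. We write $D:\nabla^2=\sum_{k,l}D_{kl}\partial_k\partial_l$ and $\jp{y}=(1+|y|^2)^{1/2}$, and we set
\[
\LL_D=1+\tfrac12\,y\cdot\nabla-D:\nabla^2 .
\]
For a binary network, $U(\tau,y)=e^{-\tau}a(1-e^{-\tau},e^{-\tau/2}y)$ satisfies
\begin{equation}\label{ss}
\partial_\tau U_i+\LL_{D_i}U_i=Q_i(U).
\end{equation}
We look for a stationary solution, that is,
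\begin{equation}\label{prof}
\LL_{D_i}F_i=Q_i(F)\quad\text{in }\R^N,\qquad i\in\{1,\dots,p\}.
\end{equation}

It is convenient to compactify $\R^N$. Let $\BB$ be the closed unit ball, and put
\[
w=\jp{y}^{-2},\qquad \xi=y/\jp{y}\in\BB,\qquad\text{so that } w=1-|\xi|^2 .
\]
Functions of $\xi$ are also regarded as functions of $y$. We define
\[
\MM_DG=w^{-2}\LL_D(wG).
\]
With $\Theta_k=\partial_{\xi_k}-\xi_k\,\xi\cdot\nabla_\xi$, the chain rule gives $\partial_{y_k}(w^sG)=w^{s+1/2}(\Theta_k-2s\xi_k)G$. Therefore
\begin{equation}\label{Mform}
\MM_DG=G+\tfrac12\,\xi\cdot\nabla_\xi G-\sum_{k,l}D_{kl}(\Theta_k-3\xi_k)(\Theta_l-2\xi_l)G .
\end{equation}
In particular, $\MM_D$ preserves $C^\infty(\BB)$ and the polynomials in $\xi$. Since \eqref{net} is homogeneous of degree two, $F=wG$ solves \eqref{prof} if and only if $\MM_{D_i}G_i=Q_i(G)$ for all $i$.

\subsection{The key intermediate statements}

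By h3), a profile must satisfy $\sum_i\MM_{D_i}G_i=0$. The first step shows that anisotropy allows positive solutions of the corresponding strict inequality.

\begin{proposition}[Concentration of mass]\label{P:mass}
Let $N$ and $D$ be as in Theorem~\ref{T:blow}. There exist positive functions $G_1,G_2,G_3\in C^\infty(\BB)$ and $\epsilon_0>0$ such that, for $0<\epsilon\leq\epsilon_0$,
\[
\MM_DG_1+\MM_{\epsilon\II}G_2+\MM_{\II}G_3<0\quad\text{on }\BB .
\]
\end{proposition}

The second step is the core of the proof. It says that reversibility, mass action kinetics and the entropy inequality create no further obstruction.

\begin{proposition}[Realization]\label{P:real}
Let $D_1,\dots,D_{p_0}$ be constant symmetric positive definite matrices. Assume that there are positive functions $G_i\in C^\infty(\BB)$ such that
\begin{equation}\label{strict}
\sum_{i=1}^{p_0}\MM_{D_i}G_i<0\quad\text{on }\BB .
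\end{equation}
Then there is a binary network with $p>p_0$ species such that, with $D_i=\II$ for $i>p_0$, system \eqref{prof} has a smooth solution satisfying $cw\leq F_i\leq Cw$ for some $c,C>0$.
\end{proposition}

The function $(1-t)^{-1}F(x/\sqrt{1-t})$ is then a solution which blows up, but its mass is infinite. The last step removes its tail.

\begin{proposition}[Localization]\label{P:loc}
Let $F$ be a smooth solution of \eqref{prof} for a binary network, with $cw\leq F_i\leq Cw$. There are non negative data $a^0\in C_c^\infty(\R^N;\R^p)$ whose solution exists on $[0,1)$ and satisfies \eqref{conv}.
\end{proposition}

Theorem~\ref{T:blow} follows by applying these three statements in turn. Proposition~\ref{P:loc} is proved in Appendix~\ref{A:loc}.

\subsection{Preliminary comments}

Let $E=C(\BB)$, with the supremum norm $\|\cdot\|$. On products of copies of $E$ we use the maximum of the norms. For $G,S\in E$, we write $\MM_DG=S$ when $\LL_D(wG)=w^2S$ in $\mathscr D'(\R^N)$. The following facts are proved in Appendix~\ref{A:lin}.

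\begin{lemma}\label{L:lin}
Let $D$ be a symmetric positive definite matrix.
\begin{enumerate}[label=(\alph*)]
\item For each $S\in E$, the equation $\MM_DG=S$ has a unique solution $G=\RR_DS\in E$. The operator $\RR_D$ is compact on $E$, and $\min\RR_DS\geq c\min S$ for $S\geq0$, with a constant $c>0$.
\item There is $\lambda_0>0$ such that, if $R\in E$ and $\min R\geq\lambda_0$, then $\MM_DG+RG=S$ has a unique solution $G=(\MM_D+R)^{-1}S\in E$, and $\|G\|\leq2\|S\|/\min R$.
\item As $\Lambda\to\infty$, we have $\Lambda(\MM_D+\Lambda R)^{-1}S\to S/R$ in $E$, uniformly for $(R,S)$ in compact subsets of $\{R\in E,\ \min R>0\}\times E$.
\end{enumerate}
\end{lemma}

Item (c) says that a species which is consumed at a high rate is consumed where it is produced.

\section{Concentration of the total mass}\label{S:mass}

We prove Proposition~\ref{P:mass}. The first and third species carry mass towards the origin, where it is passed to the slow second species. The transport mechanism is contained in the next lemma. It has no analogue for a scalar matrix, since a bounded function cannot satisfy $\Delta V\geq\jp{z}^{-2}$ on $\R^N$.

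\begin{lemma}\label{L:ell}
Let $N$ and $D$ be as in Theorem~\ref{T:blow}. There are smooth functions $V_1,V_3\geq1$ on $\R^N$, homogeneous of degree $0$ outside a ball, such that
\[
D:\nabla^2V_1+\Delta V_3\geq\jp{z}^{-2}\quad\text{on }\R^N .
\]
\end{lemma}

\noindent{\bf Proof.}
Let $D^\circ=D-\frac{\tr D}{N}\II\neq0$, and $g_1(z)=z\cdot D^\circ z/|z|^2$. Write $z=r\omega$ with $|\omega|=1$. Then $D:\nabla^2g_1=r^{-2}\psi(\omega)$ for a smooth function $\psi$ on the sphere, whose mean we now compute. The function $\Delta g_1$ has mean zero on the sphere, because $g_1$ is homogeneous of degree $0$. Next,
\[
D^\circ:\nabla^2g_1=r^{-2}\Big(2\tr(D^{\circ2})-8|D^\circ\omega|^2+8(\omega\cdot D^\circ\omega)^2\Big).
\]
The means of $|D^\circ\omega|^2$ and $(\omega\cdot D^\circ\omega)^2$ are $\frac1N\tr(D^{\circ2})$ and $\frac{2}{N(N+2)}\tr(D^{\circ2})$. Hence the mean of $\psi$ is
\[
\bar\psi=\frac{2(N-2)}{N+2}\,\tr(D^{\circ2})>0 .
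\]
We solve $\Delta_{\mathbb S^{N-1}}g_3=\bar\psi-\psi$ on the sphere, and extend $g_3$ as a homogeneous function of degree $0$. This gives
\[
D:\nabla^2g_1+\Delta g_3=\bar\psi\,|z|^{-2}\qquad\text{for }z\neq0 .
\]

It remains to remove the singularity at the origin. Let $\chi$ be a smooth cut-off function, equal to $1$ for $|z|\leq1$ and to $0$ for $|z|\geq2$. With $C_1>0$ and $R\geq2$, set
\[
V_1=(1-\chi)g_1,\qquad V_3=(1-\chi)g_3-C_1\,\chi(z/R)\,\jp{z}^{2-N},
\]
and let $H=D:\nabla^2V_1+\Delta V_3$. Since $-\Delta\jp{z}^{2-N}=N(N-2)\jp{z}^{-N-2}>0$, we can fix $C_1$, independently of $R$, so that $H\geq\bar\psi$ for $|z|\leq2$. For $2\leq|z|\leq R$ and for $|z|\geq2R$, we have $H\geq\bar\psi|z|^{-2}$. For $R\leq|z|\leq2R$, we have $H\geq\bar\psi|z|^{-2}-CC_1R^{-N}$, which exceeds $\frac12\bar\psi|z|^{-2}$ for large $R$ because $N>2$. Thus $H\geq\frac12\bar\psi\jp{z}^{-2}$ everywhere. We conclude by multiplying $V_1$ and $V_3$ by $2/\bar\psi$ and adding constants.
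\QED

\noindent{\bf Proof of Proposition~\ref{P:mass}.}
For $0<\rho<1$ and $i\in\{1,3\}$, let $G_i=V_i(y/\rho)$. Near the boundary of $\BB$, this is a smooth function of $\xi/|\xi|$. Hence $G_i\in C^\infty(\BB)$. With derivatives in $y$, we have
\[
\LL_D(wG_1)=G_1\LL_Dw+\tfrac12\,w\,y\cdot\nabla G_1-2D\nabla w\cdot\nabla G_1-w\,D:\nabla^2G_1 .
\]
The first three terms on the right are bounded by $Cw^2$, with $C$ independent of $\rho$, for the following reasons:
\begin{itemize}
\item $G_1$ is bounded and $|\LL_Dw|\leq Cw^2$, by \eqref{Mform};
\item $y\cdot\nabla G_1$ is bounded and vanishes outside a fixed ball;
\item $|\nabla w|=2|y|w^2$ and $|y|\,|\nabla G_1|\leq C$.
\end{itemize}
The same holds for $G_3$, with $\II$ in place of $D$. By Lemma~\ref{L:ell}, there is a constant $C_2$, independent of $\rho$, such that
\begin{equation}\label{gain}
\MM_DG_1+\MM_\II G_3\leq C_2-\frac{1+|y|^2}{\rho^2+|y|^2}=C_2-\frac{1}{\rho^2+(1-\rho^2)|\xi|^2}.
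\end{equation}

For the slow species we first neglect diffusion. By \eqref{Mform}, $\MM_0=1+\frac12\xi\cdot\nabla_\xi$, and this operator maps $\int_0^1S(\sqrt\theta\,\xi)\ud\theta$ to $S$. We therefore set
\[
G_2(\xi)=\int_0^1\frac{\ud\theta}{\rho^2+(1-\rho^2)\,\theta|\xi|^2}-C_2-1 .
\]
This function is smooth on $\BB$, and \eqref{gain} gives $\MM_DG_1+\MM_0G_2+\MM_\II G_3\leq-1$. Moreover,
\[
G_2\geq\int_0^1\frac{\ud\theta}{\rho^2+\theta}-C_2-1\geq\ln(1/\rho^2)-C_2-1 .
\]
We fix $\rho$ so small that $G_2>0$. Finally, \eqref{Mform} shows that $\MM_{\epsilon\II}G_2\to\MM_0G_2$ uniformly on $\BB$ as $\epsilon\to0$.
\QED

\section{Construction of the reaction network}\label{S:net}

From now on we assume \eqref{strict}. We first define an ideal reaction term, which is not of the form \eqref{net} but has an exact profile. We then approximate it by binary networks.

\subsection{The ideal reaction term}

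The rate constants cannot depend on the position. We therefore add species whose concentrations encode it. Let $\Sigma\subset\R^N$ be a closed simplex containing $\BB$ in its interior. We denote its vertices by $z_b$ and its barycentric coordinates by $\lambda_b$, where $b$ runs over a set $J$ of $N+1$ new indices. To the $p_0$ given species we add the \emph{markers} $A_b$, $b\in J$, and two \emph{igniters} $A_g$ and $A_{g'}$, all with diffusion matrix $\II$. These $p_0+N+3$ species are the \emph{main species}, and $I$ denotes the set of their indices. Their reference profiles are
\[
X_i^\star=C_0G_i\quad(i\leq p_0),\qquad X_b^\star=\lambda_b(\xi)\quad(b\in J),\qquad X_g^\star=X_{g'}^\star=1 .
\]
All of them are smooth and positive on $\BB$. Let $S_i=\MM_{D_i}X_i^\star$. By \eqref{strict}, we can fix $C_0$ so large that $\sum_{i\in I}S_i<0$ on $\BB$.

Let $\mathscr V\subset\R^I$ consist of the \emph{conversions} $e_i-e_j$, $i\neq j$, and the \emph{removals} $-e_j$. With a large constant $C$, the functions
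\[
f_{e_i-e_j}=C+\frac{S_i}{|I|},\qquad f_{-e_j}=-\frac1{|I|}\sum_{i\in I}S_i
\]
are smooth and positive on $\BB$, and they satisfy $S=\sum_{v\in\mathscr V}f_v\,v$. We extend them to smooth positive functions on $\Sigma$.

We shall need some freedom in these rates. Let $Z$ be a finite-dimensional space of polynomial maps $c:\R^N\to\R^I$, to be chosen in Section~\ref{S:end}. For $c\in Z$, put $f^c_{-e_j}=f_{-e_j}-c_j$, and $f_v^c=f_v$ for the conversions. Consider the open set
\[
\mathscr O=\big\{(X,c)\in E^I\times Z,\ X_i>0\text{ on }\BB\text{ for all }i,\ f_v^c>0\text{ on }\Sigma\text{ for all }v\big\}.
\]
For $(X,c)\in\mathscr O$, we define, pointwise on $\BB$,
\begin{equation}\label{ideal}
\sigma=\sum_{b\in J}X_b,\qquad \pi(X)=\sum_{b\in J}\frac{X_b}{\sigma}\,z_b\in\Sigma,\qquad
\mathcal Q(X,c)=X_gX_{g'}\sum_{v\in\mathscr V}f_v^c(\pi(X))\,v .
\end{equation}
The map $\mathcal Q:\mathscr O\to E^I$ is of class $C^1$. Since $\pi(X^\star)=\xi$, we have
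\begin{equation}\label{exact}
\mathcal Q_i(X^\star,c)=\MM_{D_i}X_i^\star+c_i .
\end{equation}

\subsection{Approximation by binary networks}

\begin{proposition}\label{P:approx}
Let $\mathscr K\subset\mathscr O$ be compact and let $\eta>0$. There exist
\begin{itemize}
\item a binary network $Q^c$, made of the main species and finitely many auxiliary species, whose rate constants depend continuously on $c$;
\item positive profiles $X'_k=X'_k(X,c)\in E$ for the auxiliary species, which depend continuously on $(X,c)\in\mathscr K$;
\end{itemize}
such that, for all $(X,c)\in\mathscr K$,
\[
\begin{array}{ll}
\MM_\II X'_k=Q^c_k(X,X')&\text{for every auxiliary species }k,\\[.2cm]
\|Q^c_i(X,X')-\mathcal Q_i(X,c)\|\leq\eta\qquad&\text{for every }i\in I .
\end{array}
\]
\end{proposition}

\noindent{\bf Proof.}
On $\mathscr K$, the $X_i$ and the $f_v^c$ are bounded above and below by positive constants, and the $f_v^c$ are uniformly Lipschitz. All the estimates below are uniform on $\mathscr K$. We write $\MM=\MM_\II$ and $\RR=\RR_\II$.

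\medskip
\noindent{\it\underline{Step 1. Reduction to monomials.}}
We use Bernstein's approximation. For a word $\mathbf b=(b_1,\dots,b_n)\in J^n$, set
\[
z_{\mathbf b}=\frac1n\sum_{k=1}^nz_{b_k},\qquad \omega_{\mathbf b}=\prod_{k=1}^n\frac{X_{b_k}}{\sigma}.
\]
At each point of $\BB$, the weights $\omega_{\mathbf b}$ are the law of $n$ independent draws from $J$. Under this law, $z_{\mathbf b}$ has mean $\pi(X)$ and variance at most $(\operatorname{diam}\Sigma)^2/n$. Hence
\[
\Big\|\sum_{\mathbf b\in J^n}f_v^c(z_{\mathbf b})\,\omega_{\mathbf b}-f_v^c(\pi(X))\Big\|\leq\frac{C}{\sqrt n}.
\]
We fix $n$ such that $\mathcal Q$ lies within $\eta/2$ of the sum, over $(v,\mathbf b)$, of the terms
\begin{equation}\label{mono}
\kappa\,X_gX_{g'}\,\omega_{\mathbf b}\,v,\qquad\text{where }\kappa=f_v^c(z_{\mathbf b})>0 .
\end{equation}
We shall build one subnetwork for each pair $(v,\mathbf b)$, with its own auxiliary species. The contributions of these subnetworks to the equations of the main species add up. It is thus enough to approximate a single term \eqref{mono} with arbitrary accuracy.

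\medskip
\noindent{\it\underline{Step 2. The reactions.}}
Let $v=e_i-e_j$ or $v=-e_j$. Let $K$ and $\Lambda$ be large integers, and put
\[
\ell=n+K+1,\qquad m=\Lambda^{\ell+1}.
\]
A \emph{chain} consists of carriers $Y_1,\dots,Y_\ell$, of waste species, and of the reactions listed below. Each occurrence of $W$ or $W'$ stands for a new waste species, which appears in that reaction only.
\[
\begin{array}{llll}
&&\text{reaction}&\text{rate constant}\\[.15cm]
\text{ignition:}&&A_g+A_{g'}\rightleftharpoons Y_1+W&\kappa/(Km)\\[.15cm]
\text{tests:}&1\leq k\leq n,&Y_k+A_{b_k}\rightleftharpoons Y_{k+1}+W&\Lambda^k\\[.1cm]
&1\leq k\leq n,\ b\in J\setminus\{b_k\},\ &Y_k+A_b\rightleftharpoons W+W'&\Lambda^k\\[.15cm]
\text{work:}&n<k<\ell,&Y_k+A_j\rightleftharpoons Y_{k+1}+A_i\quad&\Lambda^k\\[.15cm]
\text{end:}&&Y_\ell+A_j\rightleftharpoons W+W'&\Lambda^\ell
\end{array}
\]
When $v=-e_j$, the product $A_i$ in each work reaction is replaced by a new waste species. The subnetwork consists of $m$ copies of this chain, which share the main species only. Every reaction involves four distinct species, so this is a binary network.

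The design is as follows. A carrier passes the $n$ tests with probability $\omega_{\mathbf b}$, and then performs the operation $v$ exactly $K$ times. Backward reactions are weak, either because the next carrier is consumed still faster, or because the products are diluted among $m$ copies.

\medskip
\noindent{\it\underline{Step 3. The equations of the auxiliary species.}}
We read reactions from left to right. Let $r_k$ be the reaction that produces $Y_k$, and $r_W$ the one that produces the waste $W$. Let $\mathscr S_k$ be the set of reactions that consume $Y_k$. For $r\in\mathscr S_k$, let $i(r)$ be the index of the other reactant. We set
\[
R_k=\sum_{r\in\mathscr S_k}X_{i(r)},\qquad\text{so that } R_k=\sigma\text{ for }k\leq n,\quad R_k=X_j\text{ for }k>n .
\]
We give the same profiles to all the copies, namely $u_k/m$ to $Y_k$ and $u_W/m$ to $W$. The net rate of a reaction $r$, summed over the $m$ copies, is then
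\begin{equation}\label{flux}
\phi_{r_1}=\frac\kappa K\,X_gX_{g'}-h_{r_1},\qquad \phi_r=\Lambda^kX_{i(r)}u_k-h_r\quad\text{for }r\in\mathscr S_k .
\end{equation}
Here the backward rates are
\begin{equation}\label{back}
h_r=\begin{cases}
\dfrac{\kappa}{Km^2}\,u_1u_W&\text{for the ignition},\\[.3cm]
\Lambda^kX_i\,u_{k+1}&\text{if $r\in\mathscr S_k$ has the products $Y_{k+1}$ and $A_i$},\\[.2cm]
\dfrac{\Lambda^k}{m}\,u'u''&\text{if $r\in\mathscr S_k$ has two auxiliary products, of profiles $\frac{u'}m$, $\frac{u''}m$}.
\end{cases}
\end{equation}
The equations to be solved are $\MM u_k=\phi_{r_k}-\sum_{r\in\mathscr S_k}\phi_r$ and $\MM u_W=\phi_{r_W}$. Equivalently,
\begin{equation}\label{aux}
u_k=(\MM+\Lambda^kR_k)^{-1}\Big(\phi_{r_k}+\sum_{r\in\mathscr S_k}h_r\Big),\qquad u_W=\RR\,\phi_{r_W}.
\end{equation}

Fix $K$. In this step and in the first part of the next one, $C$ may depend on $n$ and $K$ but not on $\Lambda$. We regard $h=(h_r)$ as a given family of elements of $E$ with $\|h\|\leq1$. For large $\Lambda$, Lemma~\ref{L:lin}-(b) allows us to solve \eqref{flux} and \eqref{aux} successively for $u_1,u_2,\dots,u_\ell$, and then for the wastes. By induction on $k$, the quantities
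\[
\Lambda^ku_k,\qquad \phi_r,\qquad u_W
\]
are affine functions of $h$, with norms and Lipschitz constants at most $C$.

We insert them in the right hand side of \eqref{back}. In the second case we get $\Lambda^{-1}X_i\,(\Lambda^{k+1}u_{k+1})$. In the other two cases we get a product of bounded factors, with a coefficient at most $C/\Lambda$, because $m=\Lambda^{\ell+1}$. The resulting map on the ball $\|h\|\leq1$ is therefore bounded by $C/\Lambda$, and its Lipschitz constant is at most $C/\Lambda$. For large $\Lambda$ it has a unique fixed point. This gives a solution of \eqref{flux}--\eqref{aux}, with
\begin{equation}\label{hsmall}
\|h\|\leq C/\Lambda .
\end{equation}
By Lemma~\ref{L:lin}-(b), the operator $(\MM+\Lambda^kR_k)^{-1}$ depends continuously on $R_k$. The contraction is uniform on $\mathscr K$, so the solution depends continuously on $(X,c)$.

\medskip
\noindent{\it\underline{Step 4. The limit of fast reactions.}}
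Define inductively
\[
\bar\phi_{r_1}=\frac\kappa K\,X_gX_{g'},\qquad \bar\phi_r=\frac{X_{i(r)}}{R_k}\,\bar\phi_{r_k}\quad\text{for }r\in\mathscr S_k .
\]
As $(X,c)$ runs over $\mathscr K$, these functions stay in a compact subset of $E$ and are bounded below by a positive constant. We claim that, as $\Lambda\to\infty$,
\begin{equation}\label{limit}
\phi_r\to\bar\phi_r,\qquad \Lambda^ku_k\to\bar\phi_{r_k}/R_k,\qquad u_W\to\RR\,\bar\phi_{r_W}
\end{equation}
in $E$, uniformly on $\mathscr K$. For $\phi_{r_1}$, this follows from \eqref{hsmall}. Assume that $\phi_{r_k}\to\bar\phi_{r_k}$. By \eqref{aux}, \eqref{hsmall} and Lemma~\ref{L:lin}-(b),
\[
\Lambda^ku_k-\Lambda^k(\MM+\Lambda^kR_k)^{-1}\bar\phi_{r_k}\to0 .
\]
Lemma~\ref{L:lin}-(c) then gives the limit of $\Lambda^ku_k$, and \eqref{flux} gives $\phi_r\to\bar\phi_r$ for $r\in\mathscr S_k$. The claim follows by induction. By \eqref{limit} and Lemma~\ref{L:lin}-(a), all the auxiliary profiles are positive for large $\Lambda$.

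The contribution of the subnetwork to the equations of the main species is $\sum_r\phi_rv_r$, where $v_r\in\R^I$ counts the main species produced by $r$ minus those consumed. For each of the $K$ work reactions, we have
\[
v_r=v,\qquad \bar\phi_r=\frac\kappa K\,X_gX_{g'}\,\omega_{\mathbf b}.
\]
These reactions sum exactly to \eqref{mono}. There are $2+n(N+1)$ other reactions, and for each of them $0<\bar\phi_r\leq\frac\kappa KX_gX_{g'}$. Thus $\sum_r\bar\phi_rv_r$ differs from \eqref{mono} by at most $C_n/K$, with $C_n$ independent of $K$. We conclude by choosing first $K$ and then $\Lambda$ large enough.
\QED

\section{End of proof of Theorem~\ref{T:blow}: proof of Proposition~\ref{P:real}}\label{S:end}

We have to show that the exact profile $X^\star$ of the ideal system survives the approximation. We do not know that it is non degenerate. The parameter $c$ is used to compensate for a possible cokernel.

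Let $\RR=(\RR_{D_i})_{i\in I}$, a compact operator on $E^I$. By \eqref{exact}, we have $X^\star=\RR\,\mathcal Q(X^\star,0)$, and the derivative of $\mathcal Q$ at $(X^\star,0)$ has the form
\[
\mathcal Q'(\dot X,c)=B\dot X+c,
\]
where $B$ is a continuous matrix-valued function on $\BB$ which does not depend on $Z$. Since $\RR B$ is compact, the range of $\mathrm{Id}-\RR B$ is closed and has finite codimension.

Every polynomial $P$ can be written as $\RR_{D_i}(\MM_{D_i}P)$, and $\MM_{D_i}P$ is a polynomial by \eqref{Mform}. Hence $\RR$ maps the polynomials onto a dense subspace of $E^I$. A dense subspace projects onto the whole of a finite-dimensional quotient. We can therefore choose the finite-dimensional space $Z$ so that
\[
L:E^I\times Z\to E^I,\qquad L(\dot X,c)=\dot X-\RR\,\mathcal Q'(\dot X,c),
\]
is onto. The kernel of $L$ is finite-dimensional, so $L$ has a bounded right inverse $\Gamma$.

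We look for a solution of the form $(X,c)=(X^\star,0)+\Gamma\zeta$ with $\zeta\in E^I$. Since $\mathcal Q$ is $C^1$, we can fix $\eta>0$ so small that, whenever $\|\zeta\|\leq2\eta\|\RR\|$, we have $(X,c)\in\mathscr O$ and
\begin{equation}\label{taylor}
\big\|\mathcal Q(X,c)-\mathcal Q(X^\star,0)-\mathcal Q'\Gamma\zeta\big\|\leq\eta .
\end{equation}
Let $\mathscr Z$ be the closure of $\{\RR H,\ \|H\|\leq2\eta\}$. This set is convex and compact, and $\mathscr K=(X^\star,0)+\Gamma\mathscr Z$ is a compact subset of $\mathscr O$. We apply Proposition~\ref{P:approx} to $\mathscr K$ and $\eta$, and we set
\[
\widetilde{\mathcal Q}(X,c)=\big(Q^c_i(X,X'(X,c))\big)_{i\in I},\qquad
H(\zeta)=\widetilde{\mathcal Q}(X,c)-\mathcal Q(X^\star,0)-\mathcal Q'\Gamma\zeta .
\]
The map $H$ is continuous on $\mathscr Z$. By \eqref{taylor} and Proposition~\ref{P:approx}, it satisfies $\|H(\zeta)\|\leq2\eta$. Thus $\RR H$ maps $\mathscr Z$ into itself, and Schauder's theorem provides $\zeta\in\mathscr Z$ with $\zeta=\RR H(\zeta)$. For the corresponding $(X,c)$, we get
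\[
X-\RR\,\widetilde{\mathcal Q}(X,c)=L\Gamma\zeta-\RR H(\zeta)=0 .
\]

We now freeze the rate constants at this value of $c$. The main species satisfy their equations by the last identity, and the auxiliary species satisfy theirs by Proposition~\ref{P:approx}. Hence $F=w\,(X,X')$ solves \eqref{prof} in the sense of distributions, and it is smooth by elliptic regularity. All the components of $(X,X')$ are continuous and positive on $\BB$, which gives the two-sided bound on $F$.
\QED

\begin{rmk}
The solution $(1-t)^{-1}F(x/\sqrt{1-t})$ is invariant under the parabolic rescaling centred at $(1,0)$. As $t\to1$, it converges for $x\neq0$ to $|x|^{-2}$ times a positive continuous function of $x/|x|$. This singularity has locally finite mass and entropy when $N\geq3$. Its Newtonian potential diverges logarithmically at the origin, so the bound on $\Delta^{-1}M$ used in \cite{CaVa,CGV} has no counterpart for matrices.
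\end{rmk}

\section{Weak norm estimate and proof of Theorem~\ref{T:reg}}\label{S:reg}

We follow the plan of \cite{CGV}, which is to bound a weak norm of the mass that shrinks under rescaling. We replace the H\"older theory for $\Delta^{-1}M$ by an explicit test function. It is a self-similar supersolution of a Bellman equation; compare \cite{ArTr}. The formal adjoint of $\LL_D$ is
\[
\LL_D^*=1-\tfrac N2-\tfrac12\,z\cdot\nabla-D:\nabla^2 .
\]

\begin{lemma}\label{L:test}
There are $\alpha\in(0,1)$ and $c,C>0$, depending only on $N$, $\delta_\star$ and $\delta^\star$, with the following property. For any two constant matrices $D',D''$ satisfying \eqref{ell}, there is a smooth function $\Phi$ such that
\[
\Phi\geq c\jp{z}^{-N-2},\qquad|\nabla^k\Phi|\leq C\jp{z}^{-N-2-k}\quad(k=0,1,2),
\]
and $\LL_D^*\Phi\geq2\alpha\Phi$ for every $D$ in the segment $[D',D'']$.
\end{lemma}

\noindent{\bf Proof.}
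Let $\gamma_D$ be the Gaussian whose Fourier transform is $e^{-\zeta\cdot D\zeta}$, and set
\[
\Phi_0=\int_0^1\gamma_{(1-\theta)D'+\theta D''}\ud\theta,\qquad \varphi_0(\tau,x)=\tau^{1-N/2}\,\Phi_0(x/\sqrt\tau).
\]
The Fourier transform of $\varphi_0(\tau,\cdot)$ is
\[
\int_0^\tau e^{-(\tau-s)\,\zeta\cdot D'\zeta-s\,\zeta\cdot D''\zeta}\ud s .
\]
Hence $(\partial_\tau-D':\nabla^2)\varphi_0$ is the heat kernel of $D''$. At $\tau=1$, this reads $\LL^*_{D'}\Phi_0=\gamma_{D''}$. By symmetry, $\LL^*_{D''}\Phi_0=\gamma_{D'}$. Since $\LL_D^*$ is affine in $D$, we obtain
\[
\LL_D^*\Phi_0\geq c\,e^{-|z|^2/(4\delta_\star)}\qquad\text{for all }D\in[D',D''].
\]
On the other hand, a direct computation gives
\[
\LL_D^*\jp{z}^{-N-2}=\jp{z}^{-N-2}\big(2+O(\jp{z}^{-2})\big),
\]
which is at least $\jp{z}^{-N-2}$ outside a fixed ball. For small $\eta>0$, the function $\Phi=\Phi_0+\eta\jp{z}^{-N-2}$ therefore satisfies $\LL_D^*\Phi\geq\eta\jp{z}^{-N-2}$ on $\R^N$. The Gaussians involved decay uniformly, together with their derivatives. This gives the bounds on $\Phi$, and then the existence of $\alpha$.
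\QED

\begin{lemma}\label{L:morrey}
Let the $D_i$ be as in Theorem~\ref{T:reg}, let $Q$ be smooth, and assume h2) and h5). There are $\tau_0,C>0$ such that, if $0\leq t_0\leq t<T_{\max}$, $h>0$ and $t-t_0+h\leq\tau_0$, then
\[
\sup_{x\in\R^N}\ h^{-N/2}\int_{\R^N}|a(t,y)|\,\Big\langle\frac{y-x}{\sqrt h}\Big\rangle^{-N-2}\ud y\leq C\,h^{\alpha-1}\,\|a(t_0)\|_{L^\infty}.
\]
\end{lemma}

\noindent{\bf Proof.}
Fix $i$, take $\mu$ from h5), and let $M=\sum_j\mu_ja_j$. Fix $x\in\R^N$. The matrices $D_j(x)$ with $\mu_j>0$ lie in a segment whose endpoints are two of them. Let $\Phi$ be given by Lemma~\ref{L:test} for this segment. For $t_0\leq s\leq t$, put
\[
\tau=t+h-s,\qquad z=\frac{y-x}{\sqrt\tau},\qquad \varphi(s,y)=\tau^{1-\alpha-N/2}\,\Phi(z).
\]
If $\mu_j>0$, then $-\partial_s\varphi-\nabla\cdot(D_j\nabla\varphi)$ is equal to $\tau^{-\alpha-N/2}$ times
\[
\LL^*_{D_j(x)}\Phi-\alpha\Phi-\big(D_j(y)-D_j(x)\big):\nabla^2\Phi-\sqrt\tau\,(\operatorname{div}D_j)(y)\cdot\nabla\Phi .
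\]
Since $|D_j(y)-D_j(x)|\leq C\sqrt\tau\,|z|$, this expression is at least $(\alpha-C\sqrt\tau)\Phi$. It is non negative for $\tau\leq\tau_0$, with $\tau_0$ independent of $x$. Using h5) and $a_j\geq0$, we get
\[
\frac{\ud}{\ud s}\int M\varphi\ud y=\sum_j\mu_j\int a_j\big(\partial_s\varphi+\nabla\cdot(D_j\nabla\varphi)\big)\ud y+\int\varphi\sum_j\mu_jQ_j(a)\ud y\leq0 .
\]
The integrations by parts are justified because $a$ is bounded on $[t_0,t]\times\R^N$, while $\varphi$ and its derivatives are integrable. It follows that
\[
h^{1-\alpha-N/2}\int M(t,y)\,\Phi\Big(\frac{y-x}{\sqrt h}\Big)\ud y\leq C\,\tau_0^{1-\alpha}\,\|M(t_0)\|_{L^\infty}.
\]
We conclude by using $a_i\leq M/\mu_i$ and the lower bound on $\Phi$, and summing over $i$.
\QED

\noindent{\bf Proof of Theorem~\ref{T:reg}.}
We take $\nu_0=\alpha$. After increasing $\mathscr Q$, we may assume that $q=2+\alpha$. Suppose that $T_{\max}<\infty$, and let $t_0=\max(0,T_{\max}-\tau_0/2)$. From now on, $C$ may depend on the solution on $[0,t_0]$.

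Let $\mathsf P_i(h)$ be the semigroup generated by $\nabla\cdot(D_i\nabla)$. By Aronson's estimate \cite{Aro}, its kernel is non negative and at most $Ch^{-N/2}e^{-|x-y|^2/(Ch)}$. Lemma~\ref{L:morrey} thus gives
\begin{equation}\label{smooth}
\big\|\mathsf P_i(h)\,|a(s)|\big\|_{L^\infty}\leq C\,h^{\alpha-1}\qquad\text{for }t_0\leq s<T_{\max},\ 0<h\leq\tau_0/2 .
\end{equation}
Let $\mathscr N(t)=1+\sup_{[0,t]\times\R^N}|a|$. For $t_0\leq t<T_{\max}$ and $0<h\leq\tau_0/2$, we write Duhamel's formula starting from the time $\max(t_0,t-h)$. In the source term we use $Q_i(a)\leq\mathscr Q(1+\mathscr N(t)^{q-1}|a|)$. By \eqref{smooth},
\[
\|a_i(t)\|_{L^\infty}\leq C\big(1+h^{\alpha-1}+\mathscr N(t)^{q-1}h^{\alpha}\big).
\]
The choice $h=\frac{\tau_0}2\mathscr N(t)^{1-q}$ yields $\|a_i(t)\|_{L^\infty}\leq C\mathscr N(t)^{(q-1)(1-\alpha)}=C\mathscr N(t)^{1-\alpha^2}$. Since $\mathscr N$ is non decreasing, we deduce that $\mathscr N(t)\leq C\mathscr N(t)^{1-\alpha^2}$. Hence $\mathscr N$ is bounded on $[0,T_{\max})$, a contradiction.
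\QED

\begin{rmk}
The proof of Lemma~\ref{L:morrey} also absorbs a small constant error in the matrices. It is enough that they lie within a distance $\eta_0(N,\delta_\star,\delta^\star)>0$ of a segment whose endpoints satisfy \eqref{ell}. Consequently, in Theorem~\ref{T:blow}, $\epsilon_0$ has to tend to $0$ as $D\to\II$.
\end{rmk}

\appendix

\section{Proof of Lemma~\ref{L:lin}}\label{A:lin}

Let $P_t$ be the heat semigroup of $D:\nabla^2$, and let $C_0(\R^N)$ be the space of continuous functions that vanish at infinity. The formula
\begin{equation}\label{semi}
(e^{-\tau\LL_D}h)(y)=e^{-\tau}\,(P_{1-e^{-\tau}}h)(e^{-\tau/2}y)
\end{equation}
defines a strongly continuous semigroup on $C_0(\R^N)$, of norm at most $e^{-\tau}$. Integrating in $\tau$, we see that
\begin{equation}\label{inv}
u(y)=\int_0^1(P_{1-\theta}h)(\sqrt\theta\,y)\ud\theta
\end{equation}
belongs to $C_0(\R^N)$ and solves $\LL_Du=h$.

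A continuous distributional solution with a continuous right hand side belongs to $W^{2,N}_{\mathrm{loc}}$. We can thus use the following comparison principle, obtained by applying \cite[Theorem~9.1]{GT} on large balls. If $u\in C_0(\R^N)\cap W^{2,N}_{\mathrm{loc}}$ satisfies $\LL_Du+Vu\leq0$ almost everywhere, with $V\geq0$ continuous, then $u\leq0$.

\medskip
\noindent{\bf Proof of (a).}
Uniqueness follows from the comparison principle. For existence, we define $\RR_DS=u/w$, where $u$ is given by \eqref{inv} with $h=w^2S$. For $\mu\geq\mu_0=\max(1,16|D|)$, the function $w_\mu=(\mu+|y|^2)^{-1}$ satisfies
\[
\LL_Dw_\mu=(\mu+2\tr D)\,w_\mu^2-8(y\cdot Dy)\,w_\mu^3\geq\frac\mu2\,w_\mu^2 .
\]
Since $w_\mu\leq w\leq\mu w_\mu$, comparison gives $|\RR_DS|\leq2\mu_0\|S\|$. We also have $w\leq2w_\mu$ for $|y|^2\geq\mu$. Hence $|\RR_DS|\leq8\|S\|/\mu$ if $S$ vanishes for $|y|^2\leq\mu$.

By means of a cut-off function, it is therefore enough to prove the following: the functions $u/w$, for $\|S\|\leq1$ and $S$ supported in a fixed ball of the variable $y$, form a relatively compact subset of $E$. They are equicontinuous on compact subsets of $\R^N$, because $|\nabla P_th|\leq Ct^{-1/2}$. For $|\omega|=1$, we have
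\[
r^2u(r\omega)=\int_0^{r^2}(P_{1-s/r^2}h)(\sqrt s\,\omega)\ud s\ \longrightarrow\ \int_0^\infty(P_1h)(\sqrt s\,\omega)\ud s\qquad\text{as }r\to\infty .
\]
This convergence is uniform in $\omega$ and $S$. Indeed, $|P_th(z)|\leq Ce^{-c|z|^2}$ for $t\leq1$, and $|P_th-P_1h|\leq C(1-t)$ for $\frac12\leq t\leq1$. The limits are equicontinuous in $\omega$, because $\nabla P_1h$ also has a uniform Gaussian bound. The Arzel\`a--Ascoli theorem applies.

Finally, $\RR_D$ preserves non negativity, and $1=\RR_D\MM_D1\leq\|\MM_D1\|\,\RR_D1$. This gives the lower bound.

\medskip
\noindent{\bf Proof of (b).}
Let $\lambda_0=2\|\MM_D1\|$, and let $G$ be a solution. With $k=2\|S\|/\min R$, we have
\[
(\LL_D+wR)(kw)=w^2k\,(\MM_D1+R)\geq w^2|S| .
\]
By comparison, $|G|\leq k$. The equation is equivalent to $G+\RR_D(RG)=\RR_DS$, so existence follows from this estimate and the Fredholm alternative.

\medskip
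\noindent{\bf Proof of (c).}
Let $G=\Lambda(\MM_D+\Lambda R)^{-1}S$. For any polynomial $P$, we have $(\MM_D+\Lambda R)(G-P)=\Lambda(S-RP)-\MM_DP$. By (b),
\[
\|G-P\|\leq\frac{2}{\min R}\Big(\|R\|\,\|S/R-P\|+\frac{\|\MM_DP\|}{\Lambda}\Big).
\]
When $(R,S)$ stays in a compact set, finitely many polynomials suffice to approximate $S/R$ to any given accuracy. The conclusion follows.
\QED

\section{Proof of Proposition~\ref{P:loc}}\label{A:loc}

We show that the profile is stable up to finitely many directions. This is a standard way of localizing self-similar solutions, see for instance \cite{CRS}. We work in $\mathcal X=C_0(\R^N;\R^p)$, and write $\LL$ for the diagonal operator $(\LL_{D_i})$. The time-one map of \eqref{ss} is defined and smooth near its fixed point $F$. We write it as
\[
F+V\longmapsto F+\mathsf TV+\mathsf N(V),
\]
where $\mathsf T$ is linear, $\mathsf N(0)=0$, and the Lipschitz constant of $\mathsf N$ on a small ball of radius $\delta$ is at most $C\delta$.

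Let $\mathsf T(\tau)$ be the linearized flow. Duhamel's formula gives
\[
\mathsf T=e^{-\LL}+\int_0^1e^{-(1-\tau)\LL}\,Q'(F)\,\mathsf T(\tau)\ud\tau .
\]
The integral term is compact on $\mathcal X$. Indeed, it maps the unit ball to functions with uniformly bounded gradients, by \eqref{semi}. Since $|Q'(F)|\leq Cw$, these functions are also dominated by a fixed function that vanishes at infinity.

As $\|e^{-\LL}\|\leq e^{-1}$, the spectrum of $\mathsf T$ outside the closed disc of radius $e^{-1}$ consists of isolated eigenvalues of finite algebraic multiplicity. We choose $\varrho\in(e^{-1},1)$ such that the circle of radius $\varrho$ avoids the spectrum. Let $\Pi$ be the spectral projection associated with the exterior of this circle. It has finite rank, $\mathsf T$ is invertible on its range, and there are $\varrho_1<\varrho<\varrho_2$ such that
\[
\|\mathsf T^k(1-\Pi)\|\leq C\varrho_1^k,\qquad\|\mathsf T^{-k}\Pi\|\leq C\varrho_2^{-k}\qquad(k\geq0).
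\]

For small $z\in\mathcal X$, consider the Lyapunov--Perron equation
\[
V_k=\mathsf T^k(1-\Pi)z+\sum_{0\leq j<k}\mathsf T^{k-1-j}(1-\Pi)\mathsf N(V_j)-\sum_{j\geq k}\mathsf T^{k-1-j}\,\Pi\,\mathsf N(V_j),\qquad k\geq0 .
\]
Its right hand side is a contraction on a ball of radius $C\|z\|$ for the norm $\sup_k\varrho^{-k}\|V_k\|$. The solution satisfies $V_{k+1}=\mathsf TV_k+\mathsf N(V_k)$ and $V_0=(1-\Pi)z+\vartheta(z)$. Here $\vartheta$ is continuous, takes its values in the range of $\Pi$, and satisfies $\|\vartheta(z)\|\leq C\|z\|^2$. Consequently, if $z$ is small and
\begin{equation}\label{stable}
\Pi z=\vartheta(z),
\end{equation}
then the solution $U$ of \eqref{ss} with $U(0)=F+z$ is global, and $\|U(\tau)-F\|\leq C\varrho^\tau$.

It remains to find such data with compact support. Since $C_c^\infty$ is dense in $\mathcal X$, there is a finite-dimensional space $\mathcal Y\subset C_c^\infty(\R^N;\R^p)$ which $\Pi$ maps isomorphically onto its range. Let $0\leq\chi\leq1$ be a smooth compactly supported function, equal to $1$ on the unit ball, and set
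\[
F_R=(1-\chi(\cdot/R))F,\qquad\text{so that }\|F_R\|\leq CR^{-2}.
\]
For $z=\psi-F_R$ with $\psi\in\mathcal Y$, condition \eqref{stable} becomes
\[
\psi=(\Pi|_{\mathcal Y})^{-1}\big(\Pi F_R+\vartheta(\psi-F_R)\big).
\]
For large $R$, the right hand side maps a ball of $\mathcal Y$ of radius $C'R^{-2}$ continuously into itself. Brouwer's theorem gives a solution $\psi$.

We take $a^0=\chi(\cdot/R)F+\psi\in C_c^\infty$. The elements of $\mathcal Y$ are supported in a fixed ball, on which the $F_i$ are bounded below. Hence $a^0\geq0$ for large $R$. Returning to the variables $(t,x)$, we obtain a solution of \eqref{sys} on $[0,1)$ which satisfies \eqref{conv}.
\QED

\end{document}
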